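\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of the Basis-Mass Inequality\\
for Binary Matroids without a Fano Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that the basis-generating polynomial of a rank-\(r\) binary
matroid without an \(F_7\)-minor is at most \(2^r/(r+1)\) on nonnegative
weights summing to \(r\), and determined the cases of equality.  We give a
short proof of both statements.  The main step shows that every regular
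matroid of rank \(r\) has a representation in which the nonloops are unit
vectors and the bases have a common Gram determinant of at least
\((r+1)/2^r\).  One such representation bounds all weightings at once, and
its determinant obeys an exact product formula under Seymour's sums.
\end{abstract}

\section{Introduction}

Let \(M\) be a matroid of rank \(r\) with finite ground set \(E\) and set of
bases \(\mathcal B(M)\).  Call a weighting \(\lambda\in\R_{\ge0}^E\)
\emph{feasible} if its entries sum to \(r\), and put
\[
 B_M(\lambda):=\sum_{B\in\mathcal B(M)}\prod_{e\in B}\lambda_e,
 \qquad
 B_M^\star:=\max_{\lambda\text{ feasible}}B_M(\lambda),
 \qquad
 c_r:=\frac{2^r}{r+1}.
\]
Projective geometries maximise \(B_M^\star\) among binary matroids of a given
rank \citep{Alon,PWW}.  \citet[Problem~7.7]{PWW} asked how many bases a
binary matroid can have once the Fano matroid \(F_7\) is excluded as a minor.
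\citet{Zhang} answered this asymptotically with the following theorem, which
extends a spanning-tree bound of \citet{Kelmans}.

\begin{theorem}[Zhang]
\label{thm:main}
If \(M\) is a binary matroid of rank \(r\ge1\) with no \(F_7\)-minor, then
\[
 B_M^\star\le\frac{2^r}{r+1}.
\]
The bound is attained by a feasible weighting exactly when the
simplification of \(M\) is isomorphic to \(M(K_{r+1})\), each parallel class
carries total weight \(2/(r+1)\), and the loops carry weight zero.
\end{theorem}

We derive it from a statement in which no weights appear.  A representation
of \(M\) by vectors in an \(r\)-dimensional Euclidean space is
\emph{unimodular} if all bases have the same Gram determinant, called the
\emph{determinant} of the representation.  It is a \emph{unit representation}
if, in addition, every nonloop has length one.

\begin{theorem}
\label{thm:unit}
Every regular matroid of rank \(r\) has a unit representation of determinant
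at least \(1/c_r\).  If the matroid is not graphic, the determinant can be
taken strictly greater than \(1/c_r\).
\end{theorem}

\paragraph{Proof outline.}
A unit representation of determinant \(\delta\) gives
\(B_M^\star\le1/\delta\) (Section~\ref{sec:unit}).  For graphic matroids, the
root system \(A_r\) provides one with \(\delta=1/c_r\)
(Section~\ref{sec:graphic}).  For cographic matroids and \(R_{10}\), we average
the quadratic forms given by induction on suitable contractions
(Section~\ref{sec:cographic}).  For a sum, we place the two factors at right
angles along their common part (Section~\ref{sec:sums}).  They always fit,
because a triangle of the matroid is equilateral in every unit
representation.  Seymour's decomposition theorem then gives
Theorem~\ref{thm:unit} (Section~\ref{sec:regular}).  Two short estimates in
Section~\ref{sec:fano} account for the nonregular matroids.  All nongraphic
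cases are strict, so equality needs to be examined only for graphs.

\medskip
Like \citet{Zhang}, we rely on the structure theory of \citet{Seymour}; the
results used are stated in Theorem~\ref{thm:seymour}.  The saving comes from
the induction hypothesis.  Zhang inducts on the bound for \(B_M^\star\)
itself.  A three-sum then requires an optimisation of weights on the common
triangle, a reduction to extreme splits, and a three-variable inequality with
a long case analysis \citep[Section~6 and Appendix~A]{Zhang}.  The identity
in Lemma~\ref{lem:gluing} replaces all of this.  Likewise,
Lemma~\ref{lem:averaging} and a vertex splitting replace the computation for
\(R_{10}\) and the series of cographic reductions in that paper.  No
classification of the supports of maximisers is needed.

Several ingredients are borrowed.  \citet{AB} constructed positive definite
forms equal to one on the nonzero vectors of a cographic matroid, by passing
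to cubic graphs and combining forms from smaller graphs.  \citet{MV} extended
this to regular matroids by gluing forms along Seymour's sums.  Those papers
control the shortest lattice vectors; our contribution is the bound on the
determinant.  Lemma~\ref{lem:certificate} is the easy direction of the duality
of \citet{KW}.  The contraction of a cubic vertex star, and the resulting
factor \eqref{eq:factor}, occur in one branch of Zhang's cographic argument.
The graphic calculation and the treatment of nonregular matroids also follow
Zhang.  We include full proofs of these steps.

\section{Unit representations}
\label{sec:unit}

We begin with the standard properties of a unimodular representation
\(u=(u_e)_{e\in E}\).  Write \(\delta(u)\) for its determinant.  For
\(S\subseteq E\), let \(\langle S\rangle\) and \(\Z S\) be the real and
integer spans of \(\{u_e:e\in S\}\).  By Cramer's rule, a representation is
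unimodular if and only if \(\Z S=\Z E\) for every spanning set \(S\), or
equivalently if its matrix in the coordinates of a basis of \(M\) is totally
unimodular.  Thus the matroids with a unimodular representation are the
regular ones, and they are binary \citep[Theorem~6.6.3]{Oxley}.  The vectors
of any circuit sum to zero after suitable sign changes.  In particular,
parallel elements have the same vector up to sign.

Camion's theorem says that two totally unimodular matrices with the same
support differ by negating rows and columns
(\citealp{Camion}; see also \citealp[Section~10.1]{Oxley}).  The support of
the coordinate matrix is determined by the fundamental circuits.  Hence any
two unimodular representations of \(M\) differ by a linear isomorphism and
sign changes of the vectors.

For \(F\subseteq E\), let \(u|F\) be the subfamily indexed by \(F\), and let
\(u/F\) consist of the other vectors projected orthogonally onto
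\(\langle F\rangle^\perp\).  These represent \(M|F\) and \(M/F\).  A basis of
\(M|F\) and a basis of \(M/F\) together form a basis of \(M\), whose Gram
determinant is the product of theirs.  Both representations are therefore
unimodular, and
\begin{equation}
 \delta(u)=\delta(u|F)\,\delta(u/F).
 \label{eq:product}
\end{equation}

Suppose that \(u\) is a unit representation and \(M|F\cong M(K_{k+1})\) with
\(k\in\{0,1,2\}\).  Then \(u|F\) is empty, or is one unit vector, or consists
of three unit vectors with a signed sum equal to zero.  So \(u|F\) is unique
up to isometry and signs, and its determinant is \(1\), \(1\), or \(3/4\).
In each case this is \(1/c_k\), and hence
\begin{equation}
 \delta(u/F)=c_k\,\delta(u).
 \label{eq:rigid}
\end{equation}

\begin{lemma}
\label{lem:certificate}
Let \(u\) be a unit representation of a matroid \(M\) of rank \(r\ge1\).
Every feasible \(\lambda\) satisfies \(B_M(\lambda)\le1/\delta(u)\), with
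equality if and only if \(H:=\sum_e\lambda_eu_eu_e^\top\) is the identity on
\(\langle E\rangle\).
\end{lemma}

\begin{proof}
The Cauchy--Binet formula gives \(\det H=\delta(u)B_M(\lambda)\).  The \(r\)
eigenvalues of \(H\) are nonnegative and have sum
\(\sum_e\lambda_e\lVert u_e\rVert^2\le r\).  Their product is therefore at
most one, with equality exactly when they all equal one.
\end{proof}

\section{Graphic matroids}
\label{sec:graphic}

For a graph, the rescaled incidence vectors form a unit representation, and
the operator \(H\) above is half the weighted Laplacian.

\begin{proposition}
\label{prop:graphic}
Theorems~\ref{thm:main} and~\ref{thm:unit} hold for graphic matroids.
\end{proposition}

\begin{proof}
Write \(M=M(G)\) with \(G\) a connected multigraph on \(r+1\) vertices.
Orient its edges, and represent an edge \(ij\) by
\((\mathbf e_i-\mathbf e_j)/\sqrt2\) in \(\one^\perp\subseteq\R^{r+1}\).
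Every spanning tree generates the same lattice as a spanning star of
\(K_{r+1}\), whose Gram matrix is the \(r\times r\) matrix
\(\frac12(I+\one\one^\top)\).  This is therefore a unit representation of
determinant \((r+1)/2^r\).

Lemma~\ref{lem:certificate} gives \(B_M(\lambda)\le c_r\), with equality if
and only if
\[
 \sum_e\lambda_eu_eu_e^\top=I-\frac{\one\one^\top}{r+1}
\]
as matrices on \(\R^{r+1}\).  Both sides have zero row sums, so it suffices to
compare the entries off the diagonal.  These agree exactly when every two
vertices are joined by edges of total weight \(2/(r+1)\).  Equivalently, the
simplification is \(M(K_{r+1})\) and each parallel class has that weight.  The
classes then carry the whole mass \(r\), leaving none for the loops.
\end{proof}

\section{Cographic matroids and \texorpdfstring{\(R_{10}\)}{R10}}
\label{sec:cographic}

For a flat \(F\), a unit representation of \(M/F\) pulls back to a quadratic
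form that equals zero on the elements of \(F\) and one on all other elements.
If a family of flats covers the ground set evenly, the sum of these forms
takes the same value on every element.  A \emph{triangle} is a three-element
circuit.

\subsection{Averaging over contractions}

\begin{lemma}
\label{lem:averaging}
Let \(M\) be a simple regular matroid of rank \(r\).  Let \(\mathcal F\) be a
nonempty set of singletons \((k=1)\) or of triangles \((k=2)\) such that every
element lies in exactly \(p|\mathcal F|\) members, where \(0<p<1\).  If
Theorem~\ref{thm:unit} holds in rank \(r-k\), then \(M\) has a unit
representation \(u\) with
\[
 \frac1{\delta(u)}\le c_k\,c_{r-k}\left(\frac{(1-p)r}{r-k}\right)^{r-k}.
\]
\end{lemma}

\begin{proof}
Take any unimodular representation \(u\) in a space \(V\).  We will change
only the inner product, which preserves unimodularity.  As \(M\) is simple and
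binary, the members of \(\mathcal F\) are flats of rank \(k\).  There are at
least two, so \(r>k\).  If the spans of two of them meet nontrivially, the two
are coplanar triangles.  Being lines of a Fano plane, they share an element
\(e\), and their spans meet in \(\R u_e\).  No element lies in all members of
\(\mathcal F\), so
\begin{equation}
 \bigcap_{F\in\mathcal F}\langle F\rangle=\{0\}.
 \label{eq:kernel}
\end{equation}

For each \(F\in\mathcal F\), choose a unit representation of \(M/F\) in
\(\R^{r-k}\) of determinant at least \(1/c_{r-k}\).  By uniqueness of
unimodular representations, it equals \((\varphi_Fu_e)_{e\notin F}\) up to
signs, for a linear map \(\varphi_F\colon V\to\R^{r-k}\) with kernel
\(\langle F\rangle\).  Since \(M/F\) has no loops, the length
\(|\varphi_Fu_e|\) is one for \(e\notin F\) and zero for \(e\in F\).  Put
\[
 \lVert x\rVert^2:=\frac1{(1-p)|\mathcal F|}
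 \sum_{F\in\mathcal F}|\varphi_Fx|^2 .
\]
This form is positive definite by \eqref{eq:kernel}, and
\(\lVert u_e\rVert=1\) for every \(e\).  From now on \(V\) carries this inner
product, so \(u\) is a unit representation.

By construction \(\sum_F\varphi_F^*\varphi_F=(1-p)|\mathcal F|\,I\), so some
\(\varphi_F^*\varphi_F\) has trace at most \((1-p)r\).  Let \(D\) be the
product of its \(r-k\) nonzero eigenvalues.  The arithmetic--geometric mean
inequality gives \(D\le\bigl((1-p)r/(r-k)\bigr)^{r-k}\).  The map
\(\varphi_F\) multiplies Gram determinants of bases of
\(\langle F\rangle^\perp\) by \(D\), and it carries \(u/F\) to the chosen
representation of \(M/F\), up to signs.  By \eqref{eq:rigid},
\[
 \frac1{c_{r-k}}\le D\,\delta(u/F)=D\,c_k\,\delta(u).\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:pieces}
Let \(M\) be \(R_{10}\), or \(M^*(G)\) for a simple 3-connected cubic graph
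\(G\not\cong K_4\), and let \(r\) be its rank.  If Theorem~\ref{thm:unit}
holds in all smaller ranks, then \(M\) has a unit representation of
determinant greater than \(1/c_r\).
\end{proposition}

\begin{proof}
The matroid \(R_{10}\) is simple and regular, with ten elements and rank five.
Lemma~\ref{lem:averaging}, applied to all singletons with \(p=1/10\), gives
\[
 \frac1{\delta(u)}\le\frac{16}5\left(\frac98\right)^4
 =\frac{6561}{1280}<\frac{16}3=c_5.
\]

The matroid \(M^*(G)\) is simple because \(G\) has no edge cut of size at most
two.  The cubic graph \(G\) has \(2r-2\) vertices, so \(r\ge4\).  Its vertex
stars are triangles of \(M^*(G)\), and each edge lies in two of them.  With
\(p=1/(r-1)\), the lemma gives
\begin{equation}
 \frac1{c_r\,\delta(u)}\le\frac{r+1}{3(r-1)}\left(\frac r{r-1}\right)^{r-2}.
 \label{eq:factor}
\end{equation}
The right side is \(80/81\) for \(r=4\) and \(125/128\) for \(r=5\).  For
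\(r\ge6\) it is less than \(\frac13\bigl(\frac r{r-1}\bigr)^r\), since
\((r+1)(r-1)<r^2\).  This last expression decreases with \(r\), and
\(\frac13\bigl(\frac65\bigr)^6=46656/46875<1\).
\end{proof}

\subsection{Reduction to cubic graphs}

Call a simple regular matroid \emph{maximal} if it is not a proper restriction
of a simple regular matroid of the same rank.  A unit representation passes to
spanning restrictions, so only maximal matroids will need attention.

\begin{lemma}
\label{lem:cubic}
If \(G\) is a simple 3-connected graph and \(M^*(G)\) is maximal, then \(G\)
is cubic.
\end{lemma}

\begin{proof}
Otherwise some vertex \(v\) has degree at least four.  Form \(G'\) by
splitting \(v\) into vertices \(v',v''\), each receiving at least two of its
edges, and joining them by a new edge \(g\).  An edge cut of \(G'\) that
avoids \(g\) is a cut of \(G\).  A cut containing \(g\) either is the star of
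\(v'\) or \(v''\), or also contains a cut of the 2-connected graph \(G-v\).
In every case the cut has at least three edges.  Thus \(M^*(G')\) is simple
and regular.  It has the same rank as \(M^*(G')\setminus g=M^*(G)\), contrary
to maximality.
\end{proof}

\section{One-, two- and three-sums}
\label{sec:sums}

The three sums can be defined and treated together.  Let \(k\in\{0,1,2\}\).
Let \(N_1,N_2\) be binary matroids with ground sets \(E_1,E_2\) and ranks
\(r_1,r_2\), and put \(T=E_1\cap E_2\).  Assume for \(i=1,2\) that
\[
 N_i|T\cong M(K_{k+1}),\qquad
 E_i\setminus T\text{ spans }N_i,\qquad
 |E_i\setminus T|>|T|=2^k-1.
\]
Let \(P\) be the binary matroid on \(E_1\cup E_2\) whose cycle space is the
sum of the cycle spaces of \(N_1\) and \(N_2\).  The \emph{\((k+1)\)-sum} of
\(N_1\) and \(N_2\) is \(M=P\setminus T\).  A one-sum is a direct sum.

The two cycle spaces have the same members inside \(T\), and these form their
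intersection, of dimension \(|T|-k\).  It follows that \(P|E_i=N_i\), and that
\(P\) and \(M\) have rank
\[
 r=r_1+r_2-k.
\]
Moreover, \(P\) is the only binary matroid on \(E_1\cup E_2\) with this rank
and these restrictions: the cycle space of any such matroid contains that of
\(P\) and has the same dimension.

If \(M\) is simple, then \(N_i\setminus T\) is a simple binary matroid with
more than \(2^k-1\) elements, so \(r_i>k\).  Since
\((r_1+1)(r_2+1)-(k+1)(r+1)=(r_1-k)(r_2-k)\), a simple sum satisfies
\begin{equation}
 k<r_i<r\quad(i=1,2),
 \qquad
 c_{r_1}c_{r_2}<c_k\,c_r.
 \label{eq:constants}
\end{equation}

The next lemma is a metric form of the classical fact that sums preserve
regularity \citep{Brylawski}.

\begin{lemma}
\label{lem:gluing}
If \(N_1,N_2\) have unit representations \(u^1,u^2\), then their
\((k+1)\)-sum has a unit representation of determinant
\(c_k\,\delta(u^1)\,\delta(u^2)\).
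\end{lemma}

\begin{proof}
After sign changes, \(u^1|T\) and \(u^2|T\) are isometric.  We can therefore
place \(u^i\) isometrically in the subspace \(W\oplus U_i\) of an orthogonal
sum
\[
 V=W\oplus U_1\oplus U_2,\qquad \dim W=k,\quad\dim U_i=r_i-k,
\]
so that the two copies of \(T\) coincide and span \(W\).  Let \(u\) be the
combined family, indexed by \(E_1\cup E_2\).

To check that \(u\) is unimodular, let \(S\subseteq E_1\cup E_2\) span \(V\).
Projection onto \(U_2\) shows that \(S\) contains a basis \(J\) of \(N_2/T\).
Then \(V=\langle E_1\rangle\oplus\langle J\rangle\), and
\(\Z E_2=\Z T\oplus\Z J\) by unimodularity of \(u^2\).  The binary matroid
\(N_2/J\) has rank \(k\), and \(T\) occupies all of its \(2^k-1\) possible
parallel classes.  Since \(u^2/J\) is unimodular, each \(u_e\) with
\(e\in E_2\) is congruent modulo \(\langle J\rangle\) to zero or to
\(\pm u_t\) for some \(t\in T\).  The congruence then holds modulo
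\(\Z E_2\cap\langle J\rangle=\Z J\).  Consequently
\(\Z S=\Z S'+\Z J\) for some \(S'\subseteq E_1\).  The set \(S'\) must span
\(\langle E_1\rangle\), so unimodularity of \(u^1\) gives
\[
 \Z S=\Z E_1+\Z J=\Z(E_1\cup E_2).
\]

Thus \(u\) is unimodular.  Its matroid is binary, has rank \(r\), and
restricts to \(N_1\) and \(N_2\), so it is \(P\).  By orthogonality,
\(u/E_1=u^2/T\).  Equations \eqref{eq:product} and \eqref{eq:rigid} now give
\[
 \delta(u)=\delta(u^1)\,\delta(u^2/T)=c_k\,\delta(u^1)\,\delta(u^2).
\]
Deleting \(T\) changes neither the rank nor the determinant.
\end{proof}

\section{The regular case}
\label{sec:regular}

We use the following results of \citet{Seymour}.  For parts (i), (ii), and
(iii), see also \citet[Section~8.3, Chapter~13, and Section~12.2]{Oxley},
respectively.

\begin{theorem}
\label{thm:seymour}
Let \(M\) be a binary matroid.
\begin{enumerate}[label=\textup{(\roman*)}]
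\item If \(M\) is not 3-connected, it is a one-sum or two-sum of two matroids
isomorphic to minors of \(M\).
\item If \(M\) is 3-connected and regular, it is graphic, cographic,
isomorphic to \(R_{10}\), or a three-sum of two regular matroids.
\item If \(M\) is 3-connected and has no \(F_7\)-minor, it is regular or
isomorphic to \(F_7^*\).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unit}]
We induct on \(r\).  By Proposition~\ref{prop:graphic}, we may suppose that
\(M\) is not graphic.  A simple regular matroid of rank \(r\) has fewer than
\(2^r\) elements, so the simplification of \(M\) extends to a maximal one of
the same rank, which is again not graphic.  A unit representation of this
extension gives one of \(M\) with the same determinant, by discarding vectors,
repeating vectors, and adding zero vectors.  We may therefore suppose that
\(M\) is simple and maximal.

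If \(M\) is a \((k+1)\)-sum of two regular matroids, then induction applies to
both by \eqref{eq:constants}.  Lemma~\ref{lem:gluing} gives a unit
representation of determinant at least \(c_k/(c_{r_1}c_{r_2})>1/c_r\).

Otherwise, by Theorem~\ref{thm:seymour}, \(M\) is 3-connected and is either
\(R_{10}\) or cographic.  Being nongraphic, it has at least four elements, so
in the cographic case \(M=M^*(G)\) for a simple 3-connected graph \(G\)
\citep[Section~8.1]{Oxley}.  This graph is cubic by Lemma~\ref{lem:cubic}, and
it is not \(K_4\) because \(M^*(K_4)\) is graphic.  In both cases
Proposition~\ref{prop:pieces} completes the induction.
\end{proof}

\section{Binary matroids without a Fano minor}
\label{sec:fano}

By Theorem~\ref{thm:seymour}, it remains to handle \(F_7^*\) and one- and
two-sums with nonregular factors.  Here we work with the polynomial directly.
If \(N\) has rank \(s\ge1\) and \(\mu\ge0\) has total mass \(m\), then
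homogeneity and \(x\le\exp(x-1)\) give
\begin{equation}
 B_N(\mu)\le(m/s)^sB_N^\star\le\exp(m-s)\,B_N^\star.
 \label{eq:scaling}
\end{equation}

\subsection{The dual Fano matroid}

The following bound is from \citet[Lemma~8.1]{Zhang}.  We prove it by
contracting a heaviest element, as in \citet[Section~4]{PWW}.

\begin{lemma}
\label{lem:fano}
For \(M=F_7^*\) we have \(B_M^\star\le1024/343<16/5=c_4\).
\end{lemma}

\begin{proof}
At a maximiser \(\lambda\), the derivatives \(\partial_eB_M(\lambda)\) agree
for all \(e\) of positive weight.  By Euler's identity, their common value is
\(B_M^\star\).  One of the seven elements has \(\lambda_e\ge4/7\), and
\(\partial_eB_M\) is the basis polynomial of \(M/e\cong M(K_4)\).
Proposition~\ref{prop:graphic} and \eqref{eq:scaling} yield
\[
 B_M^\star\le c_3\left(\frac{4-\lambda_e}3\right)^3
 \le2\left(\frac87\right)^3=\frac{1024}{343}.\qedhere
\]
\end{proof}

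\subsection{Sums with nonregular factors}

The next inequality, and the choice of weights in its proof, are due to
\citet[Lemmas~3.1 and~6.1]{Zhang}.

\begin{lemma}
\label{lem:twosum}
If \(M\) is a one-sum or two-sum of binary matroids \(N_1,N_2\) of positive
rank, then \(B_M^\star\le B_{N_1}^\star B_{N_2}^\star\).
\end{lemma}

\begin{proof}
Let \(\lambda\) be feasible with \(b:=B_M(\lambda)>0\).  By
\eqref{eq:scaling}, it is enough to find nonnegative weightings \(\mu_i\) of
\(N_i\), of combined mass \(r_1+r_2\), such that
\(B_{N_1}(\mu_1)B_{N_2}(\mu_2)\ge b\).  For a one-sum, take the restrictions
of \(\lambda\).

For a two-sum, let \(T=\{z\}\).  In a binary representation of \(P\), the
spans of \(E_1\) and \(E_2\) meet in the span of \(z\).  A basis of \(M\) has
\(r_1+r_2-1\) elements, so it spans exactly one side using elements of that
side.  Hence the bases of \(M\) are the unions of a basis of
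\(N_i\setminus z\) and a basis of \(N_{3-i}/z\), for \(i=1,2\).  Writing
\(x_i=B_{N_i/z}(\lambda)\) and \(y_i=B_{N_i\setminus z}(\lambda)\), we obtain
\(b=x_1y_2+y_1x_2\).

Let \(\mu_i\) agree with \(\lambda\) on \(E_i\setminus T\) and give \(z\) the
weight \(w_i\), where \(w_1=x_1y_2/b\) and \(w_2=y_1x_2/b\).  Since
\(w_1+w_2=1\), the combined mass is \(r+1=r_1+r_2\).  By the Cauchy--Schwarz
inequality,
\begin{align*}
 B_{N_1}(\mu_1)B_{N_2}(\mu_2)
 &=(w_1x_1+y_1)(y_2+w_2x_2)\\
 &\ge\bigl(\sqrt{w_1x_1y_2}+\sqrt{w_2y_1x_2}\bigr)^2
 =(w_1+w_2)^2\,b=b.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the inequality and its equality case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:graphic} covers graphic matroids, which include all
matroids with simplification \(M(K_{r+1})\).  It therefore suffices to prove
that \(B_M^\star<c_r\) whenever \(M\) is not graphic.  We assume the theorem in
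smaller ranks.

The polynomial \(B_M\) does not involve the loops and depends on each parallel
class only through its total weight.  So simplification preserves
\(B_M^\star\), and it leaves \(M\) nongraphic.  Suppose then that \(M\) is
simple.  If \(M\) is regular, the strict bound follows from
Theorem~\ref{thm:unit} and Lemma~\ref{lem:certificate}.  If
\(M\cong F_7^*\), it is Lemma~\ref{lem:fano}.  Otherwise
Theorem~\ref{thm:seymour} writes \(M\) as a one-sum or two-sum of binary
matroids \(N_1,N_2\) with no \(F_7\)-minor.  Since \(c_0=c_1=1\),
Lemma~\ref{lem:twosum}, induction, and \eqref{eq:constants} give
\[
 B_M^\star\le B_{N_1}^\star B_{N_2}^\star\le c_{r_1}c_{r_2}<c_r.\qedhere
\]
\end{proof}

\end{document}
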